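# Radial rupture solutions of a general MEMS model: sharp conditions for uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of $r^{1-\gamma}(r^\alpha|u'|^{\beta-1}u')'=1/f(u)$ that vanish at the origin, where $\alpha\ge\beta\ge1$, $\gamma>\alpha-\beta$, and $f$ is only continuous and nondecreasing with $f(0)=0$. Such a rupture solution always exists. It is unique for every such $f$ if and only if $\gamma\le2(\alpha-\beta)$. For the Laplacian this means $N\ge4$, and the threshold becomes $N\ge3$ in the class of convex $1/f$. Below the threshold we prove uniqueness under a regular variation condition. We also give a sharp growth condition on $f$ for infinitely many intersections with the regular solutions, and apply it to the bifurcation diagram.

## 1. Introduction and Main results

The subject of this paper is the initial value problem

$$
\begin{cases}
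r^{-(\gamma-1)}\big(r^\alpha|u'|^{\beta-1}u'\big)'=\dfrac1{f(u)},\quad u>0&\text{for }r>0,\\
u(0)=a\ge0,
\end{cases}\tag{1.1}
$$

where $\alpha\ge\beta\ge1$ and $\gamma>\alpha-\beta$. Our only standing assumption is

**(F)** $f\in C[0,\infty)$ is nondecreasing, $f(0)=0$, and $f>0$ on $(0,\infty)$.

Solutions are continuous at $0$, and $u$ and $r^\alpha|u'|^{\beta-1}u'$ are $C^1$ for $r>0$. For $a>0$ there is exactly one, the *regular solution* $u(\cdot,a)$. A solution with $a=0$ is a *rupture solution*. Local solutions extend uniquely to $[0,\infty)$, so existence and uniqueness depend only on $f$ near $0$. Put

$$
\nu=\frac{\alpha-\beta}{\beta},\qquad \theta=\frac{\gamma-\alpha+\beta}{\beta},\qquad n=\nu+\theta=\frac\gamma\beta,\qquad g=f^{1/\beta},\qquad G(u)=\int_0^ug .
$$

The following operators are included.

| | $\alpha$ | $\beta$ | $\gamma$ | $\nu\ge\theta$ means |
|---|---|---|---|---|
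| Laplace | $N-1$ | $1$ | $N$ | $N\ge4$ |
| $p$-Laplace, $2\le p\le N$ | $N-1$ | $p-1$ | $N$ | $N\ge2p$ |
| $k$-Hessian, $2k\le N$ | $N-k$ | $k$ | $N$ | $N\ge4k$ |

In models of Micro-Electromechanical Systems (MEMS), $u$ is the gap between a membrane and a rigid plate, and a rupture solution describes contact at one point; see [4, 13]. Radial rupture solutions were analysed by Jiang and Ni [8] for a thin film equation with a power nonlinearity in dimensions $N\ge2$. For general nonlinearities, Guo, Ye and Zhou [6] obtained them as limits of regular solutions when $N\ge3$. Jiang and Miloua [7] gave a sufficient condition for existence in the plane.

The closest work is that of Ghergu and Miyamoto [5]. They assume $\gamma>\alpha>\beta\ge1$, $f\in C^2$, and, for small $u>0$:

- **(G1)** $g'>0$ and $g''>0$;
- **(G2)** $q=\lim_{u\to0}g'^2/(gg'')$ exists;
- **(G3)** if $q=1$, then $g'^2\ge gg''$.

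They prove that there is a unique rupture solution $u^*$, find its leading term, and show that $u(\cdot,a)\to u^*$ as $a\to0$. They also show that the number of intersections tends to infinity when $q$ is below a critical value $q_c$.

Clemente, do Ó, da Silva and Shamarova [2] later obtained explicit asymptotics for power-like $f$. The arXiv version of [2] also asserts uniqueness of touchdown solutions under strict monotonicity alone. Theorem 1.2 below shows that uniqueness fails in that generality.

We determine when (G1)–(G3) can be removed altogether. In the remaining range we replace them by a condition that involves no derivatives:

**(R)** $\varphi=g\circ G^{-1}$ is regularly varying at $0$ with some index $L$, that is, $\varphi(\lambda s)/\varphi(s)\to\lambda^L$ as $s\to0$ for each $\lambda>0$.

Here $0\le L\le1$, because $\varphi$ is nondecreasing and $1/\varphi$ is integrable at $0$. Let $\mathcal Z_I[v]$ denote the number of zeros of $v$ in $I$, and set

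$$
\tau=\beta\gamma+\alpha-\beta,\qquad L_c=\frac{(\sqrt\tau-\sqrt\theta)^2}{\theta(\beta+1)^2},\qquad m_c=\frac{\beta L_c}{1-L_c}\quad\text{if }L_c<1 .
$$

**Theorem 1.1.** *Assume (F).*

**(i)** *There is at least one rupture solution. If $\nu>0$, every rupture solution satisfies $C^{-1}G^{-1}(r^\theta)\le u(r)\le CG^{-1}(r^\theta)$ for all $r>0$, with $C=C(\alpha,\beta,\gamma)$.*

**(ii)** *The rupture solution $u^*=u(\cdot,0)$ is unique in each of the following cases:*

- *(a) $\nu\ge\theta$, that is, $\gamma\le2(\alpha-\beta)$;*
- *(b) $\beta=1$, $2\nu\ge\theta$, and $1/f$ is convex near $0$;*
- *(c) (R) holds and $(\nu,L)\ne(0,1)$.*

*In case (a), and in case (b) when $1/f$ is convex on $(0,\infty)$,*

$$
|u(r,a)-u(r,b)|\le|a-b|\qquad\text{for all }r,a,b\ge0 .\tag{1.2}
$$

*In case (c), with $A=\theta\{\gamma-L(\gamma-\alpha+\beta)\}^{1/\beta}$,*

$$
u^*(r)=G^{-1}\Big[\frac{r^\theta}{A}(1+o(1))\Big]\qquad\text{as }r\to0 .\tag{1.3}
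$$

**(iii)** *Whenever the rupture solution is unique, $u(\cdot,a)\to u^*$ in $C^2_{loc}(0,\infty)\cap C_{loc}[0,\infty)$ as $a\to0$.*

**(iv)** *Suppose that the rupture solution is unique, that $L_c<1$, and that*

$$
\liminf_{u\to0}\frac{f(u)}{u^{m_c}}=0 .\tag{1.4}
$$

*Then $\mathcal Z_{(0,\rho)}[u(\cdot,a)-u^*]\to\infty$ as $a\to0$, for every $\rho>0$.*

*In contrast, suppose that $f(u)=u^{m_c}$ with $0<L_c<1$, or that (c) holds with $L<L_c$. Then there is $\rho>0$ such that $u(\cdot,a)>u^*$ on $[0,\rho]$ for all $a>0$.*

The restrictions on the exponents in (a), (b) and (c) cannot be relaxed.

**Theorem 1.2.**

**(i)** *Let $0<\nu<\theta$. There is $f\in C^\infty(0,\infty)$, with $f'>0$ and $c_1u^m\le f(u)\le c_2u^m$ for some $c_1,c_2,m>0$, for which there is a continuum of rupture solutions and $u(\cdot,a)$ has no limit as $a\to0$.*

*If $\beta=1$ and $2\nu<\theta$, there is such an $f$ with $1/f$ convex. If $2\nu\le\theta$, there is such an $f$ satisfying (G1).*

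**(ii)** *Let $\nu=0$. There is $f$ satisfying (F) and (G1)–(G3), with $q=1$, for which there is a continuum of rupture solutions. This $f$ satisfies (R) with $L=1$, and $1/f$ is convex near $0$.*

**Remark 1.3.** (i) Under (G1) and (G2) one has $g'G/g^2\to L=q/(2q-1)$ by [5, Lemma 3.1]. Since $g'G/g^2=s\varphi'(s)/\varphi(s)$ at $s=G(u)$, (R) holds. So the setting of [5] lies in case (c).

Their critical value is $q_c=\frac12+\frac1{4L_c-2}$, so $q<q_c$ implies $L>L_c$. In turn, $L>L_c$ implies (1.4): for $L_c<L'<L$ and small $u$ we have $g\le G^{L'}\le(ug)^{L'}$. For their criterion of $C^1$ regularity, see Remark 4.4.

(ii) The assumption $\alpha\ge\beta$ is needed for existence. If $\alpha<\beta$, a rupture solution has $r^\alpha(u')^\beta$ bounded near $0$. Hence $u\le Cr^{1-\alpha/\beta}$ and $r^{\gamma-1}/f(u)$ is integrable at $0$. This is impossible for $f=u^m$ with $m$ large.

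(iii) We do not treat $0<\beta<1$. We find the threshold for convex $1/f$ only when $\beta=1$. We do not decide whether (G1) alone gives uniqueness when $\theta/2<\nu<\theta$.

As an application, consider

$$
s^{-(\gamma-1)}(s^\alpha|v'|^{\beta-1}v')'+\frac{\lambda}{f(1-v)}=0,\quad 0<v<1\ \text{ in }(0,1),\qquad v(1)=0 .\tag{1.5}
$$

For $0<a<1$ it has exactly one solution $(\lambda(a),v_a)$ with $v_a(0)=1-a$. A solution with $v(0)=1$ is called degenerate.

**Corollary 1.4.** *Assume (F) and one of (a), (b), (c). Then (1.5) has exactly one degenerate solution $(\bar\lambda,\bar v)$, and $(\lambda(a),v_a)\to(\bar\lambda,\bar v)$ in $\mathbb R\times C[0,1]$ as $a\to0$.*

*If also $L_c<1$ and (1.4) holds, then $\lambda(a)-\bar\lambda$ changes sign infinitely often as $a\to0$. Thus the bifurcation curve has infinitely many turning points, and (1.5) has infinitely many regular solutions at $\lambda=\bar\lambda$.*

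Our main device is to compare two solutions at equal *heights* as well as at equal radii. At equal heights $f$ is never differentiated, and it enters the comparison only through one bounded coefficient.

Several other tools are borrowed. Existence for $\nu>0$ follows the limiting argument of [5, 6]. Case (b) uses a classical energy of Sonin–Pólya type. Case (c) uses Lotka–Volterra variables, as in [11, 14], with Volterra's Lyapunov function. The proof of (iv) passes through a quasilinear analogue of Villegas' estimate for stable radial solutions [15], which Peng and Villegas [12] recently applied to MEMS problems.

Section 2 contains examples. Section 3 proves parts (i) and (iii) of Theorem 1.1, and Sections 4 and 5 prove parts (ii) and (iv). Theorem 1.2 is proved in Section 6 and Corollary 1.4 in Section 7.

## 2. Examples

### 2.1. Example 1

For $\Delta u=1/f(u)$ in $\mathbb R^N$, $N\ge2$, we have $\nu=N-2$ and $\theta=2$. Theorems 1.1 and 1.2 give the following classification.

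| Class of $f$ satisfying (F) | Uniqueness holds for the whole class exactly when |
|---|---|
| all $f$ | $N\ge4$ |
| $f$ satisfying (G1) | $N\ge4$ |
| $1/f$ convex near $0$ | $N\ge3$ |
| $f$ satisfying (G1)–(G3) | $N\ge3$ |
| $f$ regularly varying at $0$ | $N\ge2$ |

For the last line, note that if $f$ has index $m\ge0$, then (R) holds with $L=m/(m+\beta)<1$. Also $L_c=(\sqrt{N-1}-1)^2/4$, which is less than $1$ exactly when $N\le9$.

### 2.2. Example 2

Let $f(u)=u^m\exp(\sigma\sin\log u)$ with $0<\sigma\le m$. Neither (G2) nor (R) holds. For the Laplacian, the rupture solution is nevertheless unique when $N\ge4$. It is also unique when $N=3$ and $\sqrt2\,\sigma\le m$, since $1/f$ is then convex.

### 2.3. Example 3

Consider the Laplacian in the plane, which is excluded in [5]. Let $f(u)=u^m|\log u|^d$ near $0$, with $m>0$ and $d\in\mathbb R$. The rupture solution is unique and satisfies $u^*f(u^*)\sim(m+1)^2r^2/4$. Since $m_c=0$, the bifurcation curve has infinitely many turning points.

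## 3. Existence

Write $h=1/f$, $c_0=1/(\theta\gamma^{1/\beta})$ and $t=\log r$. A dot denotes $d/dt$, and we regard solutions as functions of $r$ or of $t$ as convenient. Put

$$
w=ru'=\dot u,\qquad \kappa=\frac1\beta\Big(\frac{r^\theta}{g(u)\,w}\Big)^\beta .
$$

**Lemma 3.1.** *Every solution of (1.1) satisfies $u'>0$ and*

$$
r^{\beta\nu}w^\beta=\int_0^rs^{\gamma-1}h(u(s))\,ds,\tag{3.1}
$$

$$
\dot w=(\kappa-\nu)w,\qquad 0<\kappa\le n,\qquad w\le\theta(u-a),\tag{3.2}
$$

$$
G(u)\ge G(a)+c_0r^\theta,\qquad\text{and}\qquad u\le a+c_0r^\theta/g(a)\ \text{ if }a>0 .\tag{3.3}
$$

*If $u(r_b)=b>a$, then*

$$
w(r)\le w(r_b)(r_b/r)^\nu+\theta c_0r^\theta/g(b)\qquad\text{for }r\ge r_b .\tag{3.4}
$$

*Proof.* The function $r^\alpha|u'|^{\beta-1}u'$ is increasing. If its limit at $0$ were nonzero, then $u'$ would have one sign and $|u'|\ge cr^{-\alpha/\beta}$ near $0$. This is impossible, since $u$ is bounded there and $\alpha\ge\beta$. So $u'>0$ and (3.1) holds. Differentiating (3.1) gives the equation for $w$.

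Since $h(u(s))$ is nonincreasing, (3.1) gives $r^\theta\le\gamma^{1/\beta}g(u)w$. This is the inequality $\kappa\le n$, and it integrates to the first bound in (3.3). Next, $\dot w\le\theta\dot u$ and $\liminf_{t\to-\infty}w=0$, so $w\le\theta(u-a)$.

The remaining bounds follow from (3.1), using $h(u)\le h(a)$, respectively $h(u)\le h(b)$ for $r\ge r_b$, and the subadditivity of $x^{1/\beta}$. ∎

For a height $U>a$, let $T(U)$ be the value of $t$ at which $u=U$, and let $W(U)$ be the corresponding value of $w$. Then

$$
T'=\frac1W,\qquad W'=\frac1\beta\Big(\frac{e^{\theta T}}{g(U)W}\Big)^\beta-\nu=\kappa-\nu .\tag{3.5}
$$

The right-hand side is continuous in $U$ and smooth in $(T,W)$. Hence a solution is determined by $(T,W)$ at a single height. By Lemma 3.1, every local solution extends uniquely to $[0,\infty)$ and is unbounded.

Given two solutions $u_1,u_2$, set

$$
\xi=T_1(U)-T_2(U),\qquad\eta=\log\frac{W_1(U)}{W_2(U)},\qquad Z=(\xi,\eta),
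$$

and regard these as functions of $t=T_1(U)$. At equal heights, $\kappa_2=\kappa_1e^{\beta(\eta-\theta\xi)}$. Hence (3.5) gives

$$
\dot\xi=1-e^\eta,\qquad\dot\eta=\kappa_1\big(1-e^{(\beta+1)\eta-\beta\theta\xi}\big)+\nu(e^\eta-1).\tag{3.6}
$$

For $|Z|\le1$ this has the form

$$
\dot Z=\big(B(\kappa_1)+O(|Z|)\big)Z,\qquad B(\kappa)=\begin{pmatrix}0&-1\\ \beta\theta\kappa&\nu-(\beta+1)\kappa\end{pmatrix}.\tag{3.7}
$$

The zeros of $\xi$ are the intersections of $u_1$ and $u_2$. If $u_1\ne u_2$, then $Z$ never vanishes, so these zeros are simple.

**Lemma 3.2.** *Let $u_1(0)=u_2(0)$. Suppose that $Z\to0$ and $\kappa_1\to\kappa_*$ as $t\to-\infty$, where $\kappa_*>0$ and $\kappa_*\ge\nu$. Then $u_1=u_2$.*

*Proof.* The matrix $B(\kappa_*)$ has negative trace and positive determinant, so it has a strict quadratic Lyapunov function. By (3.7), this function of $Z$ is nonincreasing near $t=-\infty$. It also tends to $0$ there, so $Z\equiv0$. ∎

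For $a>0$, a solution exists by Schauder's theorem applied to the integrated form of (3.1). By (3.1), it satisfies

$$
w\sim\theta(u-a)\sim(h(a)/\gamma)^{1/\beta}r^\theta\quad\text{and}\quad\kappa\to n\qquad\text{as }r\to0 .
$$

Lemma 3.2 therefore shows that it is unique.

**Lemma 3.3.** *A sequence of solutions that is bounded at one radius $r_1>0$ has a subsequence converging in $C^2_{loc}(0,\infty)$ to a solution of (1.1) for some $a\ge0$.*

*Proof.* By monotonicity, (3.2) and (3.3), the functions $u$ and $w$ are locally bounded above and away from $0$, and $\dot w$ is locally bounded. Apply the Arzelà–Ascoli theorem and then the equation. The limit is positive and increasing, so it extends continuously to $r=0$. ∎

Together with (3.3), this shows that $u(\cdot,a)$ depends continuously on $a>0$ in $C^2_{loc}(0,\infty)$. Consider now the property

$$
\lim_{r\to0}\ \limsup_{a\to0}u(r,a)=0 .\tag{3.8}
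$$

If (3.8) holds, every sequence $a_j\to0$ has a subsequence along which $u(\cdot,a_j)$ converges to a rupture solution. By Lemma 3.3 and monotonicity in $r$, the convergence holds in $C^2_{loc}(0,\infty)\cap C_{loc}[0,\infty)$.

In the case $\nu=0$ we also need the following alternative.

**Proposition 3.4.** *Let $\nu=0$. If (3.8) fails, there are infinitely many rupture solutions.*

*Proof.* There are $\ell_0>0$, $a_j\to0$ and $r_j\to0$ with $u(r_j,a_j)>2\ell_0$.

*Step 1: for each $\ell\in(0,\ell_0)$, $u(\cdot,\ell)$ is a $C^2_{loc}(0,\infty)$ limit of regular solutions whose initial values tend to $0$.*

Let $\Psi=-\log g$, and let $M\ge4/\ell$ be large. Choose $b$ to maximize $\Psi(U)e^{MU}$ over $[\varepsilon,2\ell]$. As $\varepsilon\to0$ we have $b\to0$, so we may arrange that

$$
b<\min\{\ell,1/M\},\qquad\gamma^{1/\beta}\theta b\le1,\qquad\Psi(b)\ge M,\qquad\Psi(b+x)\le\Psi(b)e^{-Mx}\ \ (0\le x\le\ell).
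$$

For the solution $u(\cdot,a)$ with $a<b$, put

$$
s=-\theta T(b),\qquad W_b=W(b),\qquad\omega=\gamma^{1/\beta}W_b .
$$

By (3.2), $e^{\Psi(b)-s}\le\omega\le1$. In particular $s\ge\Psi(b)\ge M$.

The function $F(a)=W_bs/\theta$ is continuous on $(0,b)$. As $a\uparrow b$, we have $W_b\le\theta(b-a)\to0$, so $s\to\infty$. Also $W_b\le\theta c_0e^{-s}/g(a)$ by (3.3). Hence $F(a)\to0$.

On the other hand, (3.4) gives $u(r,a)\le b+F(a)+c_0r^\theta/g(b)$ for $r\le1$. So $F(a_j)>\ell$ for large $j$. We can therefore fix $a<b$ with $F(a)=\ell$.

Since $\nu=0$, the function $W$ is increasing, and so $\theta T(b+x)\le-s(1-x/\ell)$. Consequently

$$
\begin{aligned}
E(x)&:=\theta T(b+x)+\Psi(b+x)\le-s(1-x/\ell)+\Psi(b)e^{-Mx}\\
&\phantom{:}=(\Psi(b)-s)e^{-Mx}-s\big(1-e^{-Mx}-x/\ell\big).
\end{aligned}
$$

For $0\le x\le1/M$, the last line is at most $(1-Mx)\log\omega-sMx/3$. Since $\omega=\gamma^{1/\beta}\theta\ell/s$, for large $M$ this gives $E\le\log\omega-sMx/4$. For $1/M\le x\le\ell/2$, the first line gives $E\le-s/2+s/e\le-s/8$.

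By (3.5), $(W^{\beta+1})'=(1+1/\beta)e^{\beta E}$. Since $W_b=\theta\ell/s$, we obtain

$$
W(b+\ell/2)^{\beta+1}-W_b^{\beta+1}\le C\Big(\frac{\omega^\beta}{sM}+e^{-\beta s/8}\Big)=o(W_b^{\beta+1})\qquad\text{as }M\to\infty .
$$

Use the monotonicity of $w$, and (3.4) at the height $b+\ell/2$. For $e^{T(b)}\le r\le1$ they yield

$$
b+\ell+W_b\log r\le u(r,a)\le b+(1+o(1))\ell+c_0r^\theta/g(\ell/2).
$$

As $M\to\infty$, the numbers $a$, $b$, $W_b$ and $e^{T(b)}$ tend to $0$. Every limit given by Lemma 3.3 therefore has initial value $\ell$, and so equals $u(\cdot,\ell)$.

*Step 2.* Fix $\ell_1\in(0,\ell_0)$ and any $\rho_1>0$ with $u(\rho_1,\ell_1)<2\ell_1$. By Step 1 we can choose inductively $\ell_j<\ell_{j-1}/2$, and then $\rho_j>0$, so that

$$
u(\rho_1,\ell_j)>\ell_1/2,\qquad u(\rho_i,\ell_j)<2\ell_i\quad(1\le i\le j).
$$

A subsequential limit $u$ of $u(\cdot,\ell_j)$ satisfies $u(\rho_i)\le2\ell_i$ for all $i$. Thus $u$ is a rupture solution, and $u(\rho_1)\ge\ell_1/2$. Since $\rho_1$ can be arbitrarily small, there are infinitely many rupture solutions. ∎

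*Proof of Theorem 1.1 (i) and (iii).* Let $\nu>0$. Integrating (3.4) and using $W(b)\le\theta b$, we find

$$
u(r)\le\frac n\nu\,b+\frac{c_0r^\theta}{g(b)}\qquad\text{for all }b>a,\ r>0 .
$$

This proves (3.8).

For a rupture solution take $b=G^{-1}(r^\theta)$. Then $r^\theta\le bg(b)$, so $u\le(n/\nu+c_0)b$. By (3.3) and the concavity of $G^{-1}$, also $u\ge\min\{1,c_0\}b$.

For $\nu=0$, existence follows either from (3.8) or from Proposition 3.4. In all cases uniqueness forces (3.8), and (iii) follows. ∎

## 4. Uniqueness of the rupture solution

Let $u_1,u_2$ be solutions with initial values $a_1,a_2\ge0$. Put $d=|a_1-a_2|$ and $v=u_1-u_2$. For $U>\max\{a_1,a_2\}$, put $z(U)=W_1(U)-W_2(U)$.

In case (a), we bound $v$ in terms of $z$, and then $z$ in terms of $v$.

**Lemma 4.1.** *Let $\nu>0$ and $v(t)\ne0$. If $v$ has no zero before $t$, then $|v(t)|\le d$. Otherwise $|v(t)|\le|z(U_0)|/\nu$, where $U_0$ is the height of the last intersection before $t$.*

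*Proof.* By symmetry, assume that $v>0$ on $(t_0,t]$, where $t_0$ is the last zero or $-\infty$. Put $x_i=e^{\nu t}w_i$. By (3.1), each $x_i$ is increasing, and $x_1^\beta-x_2^\beta$ is nonincreasing on $(t_0,t]$.

If $t_0=-\infty$, this difference starts from $0$. So $\dot v\le0$ and $v(t)\le d$.

If $t_0$ is finite, then $D=x_1(t_0)^\beta-x_2(t_0)^\beta\ge0$. Since $\beta\ge1$, the function $(x^\beta+D)^{1/\beta}-x$ is nonincreasing in $x$. Hence $x_1-x_2\le x_1(t_0)-x_2(t_0)$ on $[t_0,t]$. In other words, $\dot v(s)\le z(U_0)e^{-\nu(s-t_0)}$ there. Integrating gives the claim. ∎

*Proof of Theorem 1.1 (ii) in case (a).* Fix $M>\nu d$. By (3.2), $\limsup|z(U)|\le\theta d<M$ as $U\downarrow\max\{a_1,a_2\}$.

Suppose that there is a first height $U$ at which $|z|=M$. By symmetry we may assume $z(U)=M$, so that $z'(U)\ge0$. By (3.5), $\kappa_1\ge\kappa_2$ at this height, which means

$$
e^{-\theta(T_1-T_2)}\le W_2/W_1<1 .
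$$

In particular $T_2<T_1$. Since $\dot w_1\le\theta w_1$, we have $w_1(t)\ge W_1e^{\theta(t-T_1)}$ for $t\le T_1$. Therefore

$$
|v(T_2)|=\int_{T_2}^{T_1}w_1\,dt\ge\frac{W_1}\theta\big(1-e^{-\theta(T_1-T_2)}\big)\ge\frac{W_1-W_2}\theta=\frac M\theta .
$$

But all intersections before $T_2$ occur at heights below $U$. So Lemma 4.1 gives $|v(T_2)|<M/\nu\le M/\theta$, a contradiction.

Thus $|z|\le\nu d$ everywhere, and Lemma 4.1 gives $|v|\le d$. This proves uniqueness and (1.2). ∎

*Proof of Theorem 1.1 (ii) in case (b).* By making $f$ constant beyond a small height, we may assume that $h$ is convex on $(0,\infty)$. Since $\beta=1$,

$$
\ddot v+\nu\dot v+e^{\theta t}Vv=0,\qquad V=-\frac{h(u_1)-h(u_2)}{u_1-u_2}\ge0,
$$

where $V=-h'_+(u_1)$ at intersections. The function $V$ is nonincreasing in $t$, because $h$ is convex and $u_1,u_2$ are increasing.

With $s=e^{\nu t}$ and $\zeta=sv$, the equation becomes

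$$
\zeta_{ss}+Q\zeta=0,\qquad Q=\nu^{-2}s^{\theta/\nu-2}V .\tag{4.1}
$$

Since $\theta\le2\nu$, the function $Q$ is nonincreasing. Hence so is $E=\zeta_s^2+Q\zeta^2$, as $dE=\zeta^2\,dQ$ in the Stieltjes sense. Moreover,

$$
\zeta_s=v+\dot v/\nu,\qquad Q\zeta^2=\nu^{-2}(\kappa_2w_2-\kappa_1w_1)v .
$$

By (3.2), $E\to d^2$ as $s\to0$. Thus $|\zeta_s|\le d$. Since $\zeta(0)=0$, we obtain $|v|\le d$. ∎

We turn to case (c), in which $\kappa_*:=\nu+(1-L)\theta>0$. Define

$$
\tilde\varphi(s)=\frac{L+1}s\int_0^s\varphi,\qquad c=\frac\varphi{\tilde\varphi},\qquad\tilde L=\frac{s\tilde\varphi'}{\tilde\varphi}=(L+1)c-1 .
$$

Karamata's theorem [1, Section 1.5] states that $\int_0^s\varphi\sim s\varphi(s)/(L+1)$. So $c\to1$ and $\tilde L\to L$ as $s\to0$.

For a rupture solution put $X=G(u)$, evaluate these functions at $X$, and set

$$
y=\frac{w\tilde\varphi}X,\qquad\tilde\kappa=c^\beta\kappa=\frac1\beta\Big(\frac{e^{\theta t}}{\tilde\varphi w}\Big)^\beta .
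$$

Then $\dot X=cyX$, and

$$
\dot{\tilde\kappa}=\beta\tilde\kappa\big(n-c^{-\beta}\tilde\kappa-\tilde Lcy\big),\qquad\dot y=y\big(c^{-\beta}\tilde\kappa-\nu-(1-\tilde L)cy\big).\tag{4.2}
$$

**Lemma 4.2.** *There are $t_j\to-\infty$ such that the points $(\tilde\kappa,y)(t_j)$ lie in a compact subset of $(0,\infty)^2$.*

*Proof.* We cannot have $y\ge2\theta$ on a half-line $(-\infty,t_0]$. Indeed, this would give $X\le Ce^{3\theta t/2}$, contrary to (3.3).

Nor can we have $y\le\delta:=\theta/12$ on such a half-line. This would give $X\ge C^{-1}e^{2\delta t}$. Since $\varphi(s)\ge s^2$ for small $s$, we would have $1/g(u)\le Ce^{-4\delta t}$, and (3.1) would give $w\le Ce^{(\theta-4\delta)t}$. Then $\dot X/X=g(u)w/X\le Ce^{\theta t/2}$, which contradicts $X\to0$.

It follows that there are $t_j\to-\infty$ with $\delta\le y(t_j)\le2\theta$ and $\dot y(t_j)\ge-1/j$. Otherwise there is $\varepsilon>0$ such that, near $-\infty$, $\dot y\le-\varepsilon$ whenever $\delta\le y\le2\theta$. Going backwards from a point where $y>\delta$, the function $y$ would then reach $[2\theta,\infty)$ and stay there.

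At $t_j$, (4.2) gives $\kappa\ge\nu+(1-L)\delta-o(1)$, and $\nu+(1-L)\delta>0$. Finally, $\kappa\le n$ and $c\to1$. ∎

**Proposition 4.3.** *As $t\to-\infty$, $(\tilde\kappa,y)\to(\kappa_*,\theta)$.*

*Proof.* The limit system of (4.2) is

$$
\dot\kappa=\beta\kappa(n-\kappa-Ly),\qquad\dot y=y\big(\kappa-\nu-(1-L)y\big).
$$

If $L>0$, the function $\beta^{-1}(\kappa-\kappa_*\log\kappa)+L(y-\theta\log y)$ is proper on $(0,\infty)^2$. Its derivative along the flow is

$$
-(\kappa-\kappa_*)^2-L(1-L)(y-\theta)^2 .
$$

If $L=0$, replace the weight $L$ by $1$. The derivative is then $-(\kappa-\kappa_*)^2+(\kappa-\kappa_*)(y-\theta)-(y-\theta)^2$. In both cases LaSalle's principle shows that $(\kappa_*,\theta)$ is globally asymptotically stable in $(0,\infty)^2$.

Let $\mathcal K\subset(0,\infty)^2$ be a compact set containing the points of Lemma 4.2 and a neighbourhood of $(\kappa_*,\theta)$. Let $B_\varepsilon\subset\mathcal K$ be a small ball centred at this point. Choose $S$ so that the limit flow maps $\mathcal K$ into $B_{\varepsilon/2}$ at all times $\ge S$.

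By continuous dependence there is $t_\varepsilon$ with the following property. If $(\tilde\kappa,y)(t')\in\mathcal K$ and $t'+2S\le t_\varepsilon$, then $(\tilde\kappa,y)\in B_\varepsilon$ on $[t'+S,t'+2S]$.

Iterating from $t_j$, we get $(\tilde\kappa,y)\in B_\varepsilon$ on $[t_j+S,t_\varepsilon-S]$. Now let $j\to\infty$. ∎

*Proof of Theorem 1.1 (ii) in case (c).* We have

$$
e^{\theta t}/X=(\beta\tilde\kappa)^{1/\beta}y\to(\beta\kappa_*)^{1/\beta}\theta=A,
$$

which is (1.3). For two rupture solutions compared at equal heights, this gives $\xi\to0$. Also $e^\eta=y_1/y_2\to1$ and $\kappa_1\to\kappa_*$. Lemma 3.2 shows that the solutions coincide. ∎

**Remark 4.4.** In case (c), $u^*$ is $C^1$ at the origin if and only if $s^\theta/G(s)$ has a finite limit $\ell$ as $s\to0$, as in [5]. Indeed, by (1.3) this condition is equivalent to the existence of $u^{*\prime}(0)$, which then equals $(\ell/A)^{1/\theta}$.

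If $\ell=0$, continuity of the derivative follows from $w\le\theta u^*$. If $\ell>0$, the monotonicity of $g$ gives $sg(s)/G(s)\to\theta$. Then $y\to\theta$ gives $w\sim u^*$.

## 5. Proof of Theorem 1.1 (iv)

Take $u_1=u^*$ and $u_2=u(\cdot,a)$. Let

$$
\Delta(\mu)=(\beta+1)\mu-\beta\theta,\qquad p_\kappa(\mu)=\mu(\mu+\nu)-\kappa\Delta(\mu).
$$

The discriminant of $p_\kappa$ is $((\beta+1)\kappa-\nu)^2-4\beta\theta\kappa$. Its two roots in $\kappa$ are $n-(\sqrt\tau\pm\sqrt\theta)^2/(\beta+1)^2$. The larger one is $\kappa_c=n-L_c\theta$. Consequently

$$
p_\kappa(\mu)=(\mu-\mu_c)^2+(\kappa_c-\kappa)\Delta(\mu),\qquad\mu_c=\frac{(\beta+1)\kappa_c-\nu}2=\sqrt{\beta\theta\kappa_c}>0 .\tag{5.1}
$$

**Lemma 5.1.** *Let $L_c<1$. Suppose that $\dot Z=B(\kappa_1)Z$ has a solution with $\xi\ne0$ near $t=-\infty$. Then $f(u)\ge cu^{m_c}$ for small $u$, for some $c>0$.*

*Proof.* The quotient $\mu=\eta/\xi$ solves $\dot\mu=p_{\kappa_1}(\mu)$ on a half-line. Since $\kappa_1$ is bounded, $\dot\mu\ge\mu^2/2-C$. Hence $\mu$ is bounded on a smaller half-line $(-\infty,t_1]$, because otherwise it would blow up forwards or backwards.

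We claim that $\mu\ge\theta$ there. For $0<\mu<\theta$, both

$$
p_0(\mu)=\mu(\mu+\nu)\qquad\text{and}\qquad p_n(\mu)=(\mu-\theta)(\mu-\beta n)
$$

are positive, and $p_{\kappa_1}(\mu)$ is at least the smaller of the two. So if $\mu<\theta$ at some time, then $\mu\le\theta/4$ on a half-line. On that half-line $-\Delta(\mu)\ge\beta\theta/2$, and

$$
\kappa_1=\frac{\dot\mu-\mu(\mu+\nu)}{|\Delta(\mu)|}\le\frac{\dot\mu}{|\Delta(\mu)|}+\nu .
$$

Since $\mu$ is bounded, the integrals of $\kappa_1-\nu=\dot w_1/w_1$ over subintervals are bounded above. So $w_1$ stays away from $0$ as $t\to-\infty$. This contradicts $w_1\le\theta u^*$ and proves the claim.

Now $\Delta(\mu)\ge\theta$, and (5.1) gives $\kappa_1\ge\kappa_c-\dot\mu/\Delta(\mu)$. Integrating over $[t,t_1]$, we obtain

$$
w_1\le Ce^{(\kappa_c-\nu)t}=Cr^{(1-L_c)\theta}.
$$

Hence $u^*\le Cr^{(1-L_c)\theta}$. By (3.3),

$$
u^*g(u^*)\ge G(u^*)\ge c_0r^\theta\ge c\,(u^*)^{1/(1-L_c)},
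$$

which is the assertion. ∎

*Proof of the first statement of (iv).* Suppose that the number of intersections in $(0,\rho)$ stays bounded along a sequence $a_j\to0$. By part (iii), the corresponding functions $Z_j$ tend to $0$ locally uniformly in $t$.

By (3.7), a subsequence of $Z_j/|Z_j(0)|$ converges locally uniformly to a nonzero solution of $\dot Z=B(\kappa_1)Z$. The zeros of its first component are simple, so each of them is a limit of zeros of $\xi_j$. Thus there are only finitely many in $(-\infty,\log\rho)$. Lemma 5.1 now contradicts (1.4). ∎

*Proof of the second statement of (iv).* If $f=u^{m_c}$, then $u^*=Cr^{(1-L_c)\theta}$ and $\kappa_1\equiv\kappa_c$. If (c) holds with $L<L_c$, then $\kappa_1\to\kappa_*>\kappa_c$. In both cases there is $\rho>0$ such that $\kappa_1\ge\kappa_c$ for $r\le\rho$.

Since $L_c>0$, we have $(\beta,\nu)\ne(1,0)$. So $\mu_c<\beta\kappa_c$, and $\mu_c^2=\beta\theta\kappa_c$ gives $\mu_c>\theta$. Hence $\sigma=\Delta(\mu_c)/\mu_c>1$. Also $\kappa_c\sigma=\mu_c+\nu$.

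As $U\downarrow a$, we have $\xi\to\infty$. Moreover $\eta-\theta\xi$ stays bounded, because $\kappa_2\to n$. So $Z$ starts in the sector $\{\xi>0,\ \eta<\mu_c\xi\}$.

On the side $\eta=\mu_c\xi>0$, (3.6) gives

$$
\dot\eta-\mu_c\dot\xi\le-\kappa_c(e^{\sigma\eta}-1)+\kappa_c\sigma(e^\eta-1)<0 .
$$

On the side $\xi=0$, $\eta<0$, we have $\dot\xi>0$. Also $Z$ never vanishes. Thus $Z$ stays in the sector for $r\le\rho$, so there is no intersection in $[0,\rho]$. ∎

## 6. Non-uniqueness

### 6.1. The case $\nu>0$

The examples are discretely self-similar. Let $\Lambda>1$. Suppose that $h_\varepsilon$, for small $\varepsilon>0$, are positive, continuous and nonincreasing on $(0,\infty)$, with

$$
h_\varepsilon(\Lambda u)=\varepsilon^\beta h_\varepsilon(u),\qquad h_\varepsilon\to h_0>0\ \text{ locally uniformly on }(1,\Lambda).\tag{6.1}
$$

Then $f=1/h_\varepsilon$ satisfies (F) and is comparable to $u^m$, where $\Lambda^m=\varepsilon^{-\beta}$.

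Suppose also that, for $x\in(1,\Lambda)$, the regular solution with right-hand side $h_0(u)$ and initial value $x$ reaches the height $\Lambda$. Let $\mathcal W(x)$ and $\mathcal R(x)$ be the values of $w$ and $r^\theta$ at that point. In our applications they are smooth in $x$. Put

$$
\Phi(x)=1+\frac{\mathcal W(x)}{\nu\Lambda}.
$$

**Proposition 6.1.** *Suppose that $\Phi$ has a fixed point $x_*\in(1,\Lambda)$ with $\Phi'(x_*)<-1$. Then, for small $\varepsilon$, problem (1.1) with $f=1/h_\varepsilon$ has a continuum of rupture solutions, and $u(\cdot,a)$ has no limit as $a\to0$.*

*Proof.* Choose $J=[x_1,x_2]\subset(1,\Lambda)$ with $\Phi(x_1)>x_2$ and $\Phi(x_2)<x_1$. Choose $0<\varrho_1<\varrho_2$ with $\mathcal R(J)/\Lambda\subset(\varrho_1,\varrho_2)$, and let $\mathcal Q=J\times[\varrho_1,\varrho_2]$.

Record the state of an increasing solution at the height $\Lambda^j$ as

$$
\Pi_j=\Big(1+\frac{W(\Lambda^j)}{\nu\Lambda^j},\ \varepsilon^{j-1}\Lambda^{-j}e^{\theta T(\Lambda^j)}\Big).
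$$

By (6.1), the equation is invariant under $u\mapsto\Lambda^{-1}u((\Lambda/\varepsilon)^{1/\theta}r)$, and this scaling shifts the index $j$ by one. Hence $\Pi_{j+1}=P_\varepsilon(\Pi_j)$ for a continuous map $P_\varepsilon$ that does not depend on $j$.

*Step 1: $P_\varepsilon(x,\varrho)\to(\Phi(x),\mathcal R(x)/\Lambda)$ uniformly on $\mathcal Q$.*

Let $\varepsilon\to0$ along a sequence, and let $(x_\varepsilon,\varrho_\varepsilon)\in\mathcal Q$ converge, with $x_\varepsilon\to x$. The solution $u_\varepsilon$ with $\Pi_0=(x_\varepsilon,\varrho_\varepsilon)$ equals $1$ at $r_\varepsilon=(\varepsilon\varrho_\varepsilon)^{1/\theta}$. For $r\ge r_\varepsilon$,

$$
r^{\beta\nu}w^\beta=r_\varepsilon^{\beta\nu}\nu^\beta(x_\varepsilon-1)^\beta+\int_{r_\varepsilon}^rs^{\gamma-1}h_\varepsilon(u_\varepsilon)\,ds .\tag{6.2}
$$

Dropping the integral gives

$$
u_\varepsilon\ge1+(x_\varepsilon-1)\big(1-(r_\varepsilon/r)^\nu\big).
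$$

Fix $\sigma\in(1,2]$. We have $h_\varepsilon(1)=\varepsilon^{-\beta}h_\varepsilon(\Lambda)\le C\varepsilon^{-\beta}$. So the interval $[r_\varepsilon,\sigma r_\varepsilon]$ contributes at most $C(\sigma-1)r_\varepsilon^{\beta\nu}$ to the integral. For $r\ge\sigma r_\varepsilon$, the lower bound for $u_\varepsilon$ gives $h_\varepsilon(u_\varepsilon)\le C_\sigma$. Hence

$$
w\le\big(\nu(x_\varepsilon-1)+C(\sigma-1)^{1/\beta}\big)(r_\varepsilon/r)^\nu+C_\sigma r^\theta .
$$

By these bounds and (6.2), a subsequence converges in $C^1_{loc}(0,\infty)$ to a function $u$ with

$$
x\le u\le x+C(\sigma-1)^{1/\beta}+C_\sigma r^\theta\qquad\text{for every }\sigma\in(1,2].
$$

Thus $u(0)=x$. By dominated convergence in (6.2), $u$ satisfies (3.1) with $h_0$ as long as $u<\Lambda$. So it is the regular solution used to define $\mathcal W(x)$ and $\mathcal R(x)$. It reaches $\Lambda$ with positive slope, and Step 1 follows.

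In the same way, starting from (3.1), one gets $\Pi_1(u(\cdot,x))\to(\Phi(x),\mathcal R(x)/\Lambda)$ uniformly for $x\in J$.

*Step 2.* Call a path in $\mathcal Q$ a *crossing* if it joins the two vertical sides. Fix a small $\varepsilon$. By Step 1, $P_\varepsilon$ maps $\mathcal Q$ into the strip $\varrho_1<\varrho<\varrho_2$. It maps the left side into $\{x>x_2\}$ and the right side into $\{x<x_1\}$. So the image of a crossing contains a crossing. The path $J\ni x\mapsto\Pi_1(u(\cdot,x))$ contains a crossing for the same reason.

By scaling and iteration, for every $x\in J$ and $j\ge1$ there is $a_j\in\Lambda^{-j}J$ such that $u(\cdot,a_j)$ has $W(1)=\nu(x-1)$. Since (3.8) holds, a subsequence converges to a rupture solution with $W(1)=\nu(x-1)$. As $x\in J$ is arbitrary, both conclusions follow. ∎

*Proof of Theorem 1.2 (i).* We use three families, and write $h_\varepsilon=g_\varepsilon^{-\beta}$.

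Each family is first smoothed as follows. Replace the function $\psi$ that defines it by

$$
\pi^{-1/2}\int_{\mathbb R}\psi(e^{\delta x}u)e^{-x^2}dx,
$$

with $\delta=\delta(\varepsilon)>0$ so small that (6.1) persists. The new function is smooth and has a nowhere vanishing derivative. In the second and third families it also has a positive second derivative.

*First family: $\nu<\theta$.* Let $g_\varepsilon=\varepsilon^{-j}$ on $[\Lambda^j,\Lambda^{j+1})$ for $j\in\mathbb Z$. Then $h_0=1$ and $\mathcal W(x)=\theta(\Lambda-x)$. The map $\Phi$ is affine with slope $-\theta/(\nu\Lambda)$. It has a fixed point in $(1,\Lambda)$, since $\Phi(1)>1=\Phi(\Lambda)$. Any $\Lambda\in(1,\theta/\nu)$ works.

*Second family: $\beta=1$ and $2\nu<\theta$.* Take the convex function

$$
h_\varepsilon(u)=\sum_{j\in\mathbb Z}\varepsilon^{-j}(\Lambda-\Lambda^ju)_+ .
$$

Then $h_0=\Lambda-u$. The regular solution is $\Lambda-(\Lambda-x)v$, where

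$$
\ddot v+\nu\dot v+e^{\theta t}v=0,\qquad v(-\infty)=1 .
$$

This leads to (4.1) with $V=1$, and now $Q$ is strictly increasing. So $v$ has a first zero, and $E$ increases strictly from $E(0+)=1$. Hence $\omega:=|\dot v|>\nu$ at that zero. Since $\mathcal W(x)=\omega(\Lambda-x)$, any $\Lambda\in(1,\omega/\nu)$ works.

*Third family: $2\nu\le\theta$.* Take the convex function

$$
g_\varepsilon(u)=\sum_{j\in\mathbb Z}\varepsilon^j(\Lambda^ju-1)_+ .
$$

Then $h_0=(u-1)^{-\beta}$. Let $W_0(S)$ be the value of $w$ at the height $S$ for the solution with $g(u)=u$ and $u(0)=1$. By scaling,

$$
\mathcal W(x)=(x-1)\,W_0\Big(\frac{\Lambda-1}{x-1}\Big).
$$

For that solution put $y=w/u$ and $\chi=\kappa+y-n$. Both tend to $0$ as $t\to-\infty$. From $\dot\kappa=-\beta\kappa\chi$ and $\dot y=y(\kappa-\nu-y)$ we get

$$
\dot y=y(\chi+\theta-2y),\qquad\dot\chi+(\beta\kappa-y)\chi=y(\theta-2y).
$$

Since $\beta\kappa-y\to\gamma>0$ at $-\infty$, an integrating factor shows that $\chi>0$ as long as $y<\theta/2$. Consequently $y$ reaches $\theta/3$, first at some height $S$. There

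$$
W_0'(S)=\kappa-\nu>\theta-y=2y=2W_0(S)/S .
$$

Moreover $\kappa<n$ gives $\theta S/3=W_0(S)<\theta(S-1)$. So $S>3/2$ and $W_0(S)>\theta/2\ge\nu$.

Choose $\Lambda=W_0(S)/\nu>1$ and $x_*=1+(\Lambda-1)/S$. Then $\Phi(x_*)=x_*$ and

$$
\Phi'(x_*)=1-SW_0'(S)/W_0(S)<-1 .
$$

Proposition 6.1 applies to all three families. ∎

### 6.2. The case $\nu=0$

Here we prescribe $\kappa$, recover $f$ from it, and produce a parametric resonance in (3.6).

*Proof of Theorem 1.2 (ii).* Fix a small $\varepsilon>0$. For $t\le t_0$, with $t_0$ very negative, put

$$
\delta=|t|^{-1/4},\qquad s=-\tfrac43|t|^{3/4},\qquad\chi(s)=1+\varepsilon\cos2s,\qquad\kappa_1=\frac{\delta^2\chi(s)}{\beta\theta}.
$$

Thus $\dot s=\delta$ and $\dot\delta=\delta^5/4$. Define

$$
w_1=\exp\int_{t_0}^t\kappa_1,\qquad u_1=\int_{-\infty}^tw_1,\qquad g(u_1(t))=\frac{e^{\theta t}}{(\beta\kappa_1)^{1/\beta}w_1}.
$$

Since $-\log w_1$ is of order $|t|^{1/2}$, the function $u_1$ is finite and $g(0+)=0$. By construction, $u_1$ is a rupture solution for $f=g^\beta$.

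Let

$$
Y=\frac{w_1g'}g=\theta-\kappa_1-\frac{\dot\kappa_1}{\beta\kappa_1}.
$$

Then $Y\to\theta$ and $\dot Y=-\beta^{-1}\delta^2(\log\chi)''+o(\delta^2)$. Hence $g'>0$ near $0$, and

$$
1-\frac{gg''}{g'^2}=\Big(\frac g{g'}\Big)'=\frac{\kappa_1-\dot Y/Y}Y=\frac{\delta^2}{\beta\theta^2}\big(\chi+(\log\chi)''+o(1)\big).
$$

For small $\varepsilon$ this is positive and tends to $0$. So (G1)–(G3) hold with $q=1$. Remark 1.3 gives (R) with $L=1$, and $gg''<g'^2$ makes $g^{-\beta}$ convex near $0$. Extend $f$ so that (F) holds.

With $\eta=\delta\zeta$, the system (3.6) becomes

$$
\xi_s=\frac{1-e^{\delta\zeta}}\delta,\qquad\zeta_s=\frac\chi{\beta\theta}\big(1-e^{(\beta+1)\delta\zeta-\beta\theta\xi}\big)-\frac{\delta^3}4\zeta .\tag{6.3}
$$

This is the system $\xi_s=-\zeta$, $\zeta_s=\chi\xi$ plus a remainder. The remainder vanishes at the origin, and its Lipschitz constant tends to $0$ as $s\to-\infty$ and $(\xi,\zeta)\to0$.

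The linear part is Mathieu's equation $\xi_{ss}+(1+\varepsilon\cos2s)\xi=0$. For small $\varepsilon>0$ it lies inside the first instability region, so its Floquet multipliers have moduli above and below $1$; see [10]. A real periodic change of variables therefore makes the linear part constant, with one positive and one negative eigenvalue.

We now use the conditional stability theorem [3, Chapter 13, Theorem 4.1]. It concerns a constant hyperbolic linear system with a perturbation that vanishes at the origin and has arbitrarily small Lipschitz constant for large times and small arguments. It provides a manifold of solutions tending to $0$, whose dimension is that of the stable subspace.

Applied with time reversed, it gives a one-parameter family of solutions of (6.3) that tend to $0$ as $s\to-\infty$. For each of them, $T_2=T_1-\xi$ and $W_2=W_1e^{-\eta}$ solve (3.5) for all small $U>0$, and $T_2\to-\infty$ as $U\to0$. These define distinct rupture solutions. ∎

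## 7. Bifurcation diagram

*Proof of Corollary 1.4.* The substitution $u(r)=1-v(s)$, $r=\lambda^{1/(\beta\theta)}s$, identifies solutions of (1.5) with solutions of (1.1) stopped at the height $1$. Under it, $\lambda=e^{\beta\theta T(1)}$. The uniqueness of $(\bar\lambda,\bar v)$ and the convergence follow from Theorem 1.1 (ii) and (iii), because $u^{*\prime}>0$.

Take $u_1=u^*$ and $u_2=u(\cdot,a)$. At the height $1$ we have

$$
\beta\theta\,\xi=\log\big(\bar\lambda/\lambda(a)\big).
$$

By (3.3), $\xi>0$ at heights just above $a$, locally uniformly in $a$. Choose the polar angle of $Z\ne0$ in $(-\pi/2,\pi/2)$ at those heights, and continue it up to the height $1$. Its final value $\Theta(a)$ is continuous in $a$.

By (3.6), $Z$ always crosses the axis $\xi=0$ counterclockwise. So Theorem 1.1 (iv) gives $\Theta(a)\to\infty$ as $a\to0$. Hence $\cos\Theta(a)$, and with it $\bar\lambda-\lambda(a)$, changes sign infinitely often. ∎
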